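\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Hemisphere partition functions, admissible contours, and Gale duality}
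\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hemisphere partition function of a gauged linear sigma model is a multiple Mellin--Barnes integral, whose contour Hori and Romo proposed to select by convergence. We study the existence and uniqueness of such contours in arbitrary rank. For any gauge group and matter content, we prove that all admissible contours give the same integral. For a Calabi--Yau model, we prove that an admissible contour exists if and only if there is a contour for a truncated Hori--Vafa potential on the Gale dual space. We deduce that all branes are admissible exactly when the Fayet--Iliopoulos parameter lies outside the amoeba of the discriminant of the maximal torus theory. We also find all representations that stay admissible along a straight path in the R{\o}dland model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

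A gauged linear sigma model (GLSM) realizes different geometries as phases of a single theory \cite{Wit}. Herbst--Hori--Page \cite{HHP} discovered that a B-brane of an abelian model must have its charges in a certain window in order to be carried from one phase to another. This \emph{grade restriction rule} has since become a basic tool in the study of derived categories \cite{Seg, HL, BFK}.

Hori--Romo \cite{HR} gave the rule an analytic meaning, using the hemisphere partition function (computed also in \cite{HO, ST}). Let $G$ be a compact connected Lie group of rank $k\geq 1$, with real Cartan subalgebra $\ft$. Let $Q_1, \cdots, Q_n\in \ft^*$ be the nonzero weights of the matter representation. We assume that they span $\ft^*$, and call the model \emph{Calabi--Yau} if $b := \sum_j Q_j$ vanishes. Up to a constant, the partition function of a brane $\cB$ is
\begin{equation} \label{Z}
Z_\cB(t) = \int_\gamma \ \prod_{\alpha>0} \alpha(s) \sin \pi\alpha(s) \ \prod_{j=1}^n \Gamma(Q_j(s) + c_j) \ e^{t(s)} \, \chi_\cB (e^{-2\pi \ii s}) \, ds .
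\end{equation}
Here $s\in \ft_\bC$, the numbers $c_j>0$ are half the R-charges, and $t = \zeta - \ii\theta \in \ft_\bC^*$ is the Weyl invariant Fayet--Iliopoulos--theta parameter. The brane enters only through its Chan--Paton representation, and $\chi_\cB$ is a linear combination of the characters occurring in it. The integral over $\ii\ft$ usually diverges, so the contour has to be deformed. A deformation is called \emph{admissible} if it avoids the poles and makes the integrand decay. The proposal of \cite[Section 6]{HR} leads to the following problem.

\medskip
{\bf Contour Problem:}
\emph{
\begin{itemize}
\item {\bf Existence:} For which $t$ and $\cB$ is there an admissible contour?
\item {\bf Uniqueness:} Do all admissible contours give the same value of $Z_\cB(t)$?
\end{itemize}
}
\medskip

In rank one the answer goes back to Barnes and Meijer; see \cite[Section 6.2]{HR}. In higher rank, the undeformed integral is known to converge on a zonotope \cite{Beu, NPT}. Deformed contours have been constructed for abelian models deep in a phase or near a single wall \cite{HR, CLR, AL}, and for particular non-abelian models \cite{HR, EHKR1, LR, GRS}. Recently Eager--Hori--Knapp--Romo \cite{EHKR2} returned to the non-abelian case. They point out the problem of finding one contour for a whole grade restricted set, and revise the boundary conditions so as to avoid it. To our knowledge, neither question has been answered in general. The goal of this article is to settle uniqueness for all models, and existence for all Calabi--Yau models.

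The size of the integrand is governed by a potential $H_{\zeta,\theta}$ on $\ft_\bC$ (Definition \ref{def-H}). It is tempting to look for a contour by minimizing $H_{\zeta,\theta}$ in the real directions. However, this function is not convex, and neither is the set of admissible charges. What survives is a monotonicity in the imaginary directions, which is the key to uniqueness.

\begin{Lemma}[Lemma \ref{dilation}]
For $x,y\in\ft$ and $\mu\geq 1$, we have $H_{\zeta,\theta/\mu}(x+\ii\mu y) \leq H_{\zeta,\theta}(x+\ii y)$.
\end{Lemma}

For existence we pass to the Gale dual space. Write $Q\phi := \sum_j \phi_j Q_j$ for $\phi\in\bR^n$. The Hori--Vafa mirror \cite{HV} has potential $\sum_j p_j e^{\ii\phi_j}$, on the space where $\zeta + Q\log p = 0$ and $Q\phi$ is fixed. This potential is periodic in $\phi$, whereas admissibility is not periodic in $\theta$. We remove the periodicity by a truncation.

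\begin{Definition}[Definition \ref{def-dual}]
The \emph{truncated mirror potential} is
$$
W(p,\phi) := \sum_{j=1}^n p_j\, \kappa(\phi_j), \qquad \kappa(u) := \cos \min(|u|,\pi).
$$
Roughly, a \emph{dual contour} is a choice of $\phi$, in families over $p$ and over the charges of the brane, on which $W$ is positive.
\end{Definition}

Let $\cA\subset\ft^*$ be the amoeba of the discriminant of the maximal torus theory (Definition \ref{def-amoeba}). Our main result is the following.

\begin{Theorem}[Theorems \ref{unique}, \ref{outside} and \ref{main}] \label{intro}
\
\begin{enumerate}[1)]
\item In any model, $Z_\cB(t)$ has the same value on all admissible contours.
\item In any model, if $\zeta\notin\cA$, then every brane has an admissible contour, which is a Weyl invariant graph over $\ii\ft$.
\item In a Calabi--Yau model, a brane has an admissible contour if and only if it has a dual contour.
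\item In a Calabi--Yau model, if $\zeta\in\cA$, then the admissible charges lie in finitely many explicit bands. Hence all branes are admissible at $t$ if and only if $\zeta\notin\cA$.
\end{enumerate}
\end{Theorem}

When the weights lie on $k+1$ rays, 3) becomes an explicit inequality (Corollary \ref{corank}). This covers the Calabi--Yau $U(k)$ models of Hori--Tong \cite{HT}. In the R{\o}dland model, we find that the existence of a contour along a straight path allows strictly more than a window of $21$ representations. The window is recovered exactly if one asks for a uniform rate of decay (Corollary \ref{Rodland}).

\begin{Remark}
The variable $\sigma$ of \cite{HR} is $-\ii s$. Our contours are cones over cycles, and we do not require them to be Lagrangian. Remark \ref{nonconical} shows that for Calabi--Yau models, curved contours do not change the answer to the existence question. The contour produced by 3) is in general only homologous to $\ii\ft$. It is a Weyl invariant graph in all the explicit cases just mentioned. We do not treat existence when $b\neq 0$ and $\zeta\in\cA$.
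\end{Remark}

The paper is organized as follows. In Section \ref{sec-2} we define contours and prove two approximation lemmas. In Section \ref{sec-3} we prove uniqueness, and existence outside the amoeba. Section \ref{sec-4} contains the duality theorem. We first show what it says for models with $k+1$ rays, and then give the proof.

\section{Contours and the boundary potential} \label{sec-2}

Fix a Weyl invariant inner product on $\ft$, with unit sphere $S$. We write $s = x+\ii y$ with $x,y\in\ft$, and $s_j = x_j+\ii y_j := Q_j(s)$. In this way $\ft$ is a subspace of $\bR^n$, whose orthogonal complement is $\ker Q$. A \emph{basis} is a subset $\sigma\subset\{1,\cdots,n\}$ such that $\{Q_j\}_{j\in\sigma}$ is a basis of $\ft^*$. The letter $C$ denotes various constants, and $u_+ := \max(u,0)$.

\subsection{Admissible contours}

Expand the sines in (\ref{Z}) by the Weyl denominator formula. Then $Z_\cB(t)$ is a finite linear combination of the integrals
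$$
I_\gamma(\zeta-\ii\theta') := \int_\gamma \ \prod_{\alpha>0}\alpha(s) \ \prod_{j=1}^n \Gamma(s_j+c_j) \ e^{(\zeta-\ii\theta')(s)} \, ds, \qquad \theta' = \theta + 2\pi(q+w\rho).
$$
Here $q$ runs over the weights of $\cB$, $w$ runs over the Weyl group, and $\rho$ is the Weyl vector. We call these $\theta'$ the \emph{charges} of $\cB$, and denote their convex hull by $\Theta(\cB,\theta)$. From now on $\zeta$ and $\theta$ are arbitrary points of $\ft^*$, and $\Theta\subset\ft^*$ is a nonempty compact convex set.

The function $h(w) := \Re(w\log w - w)$, defined with the principal logarithm, extends continuously to $\bC$. For $w = u+\ii v$ and $r>0$, it satisfies
\begin{equation} \label{h}
\partial_u h = \log|w|, \qquad \partial_v h = -\arg w, \qquad h(\ii v) = -\tfrac{\pi}{2}|v|, \qquad h(rw) = r h(w) + u\, r\log r .
\end{equation}
On any closed sector $|\arg w|\leq\pi-\delta$ with $\delta>0$, Stirling's formula gives
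\begin{equation} \label{Stirling}
|\Gamma(w+c_j)| \leq C(1+|w|)^C e^{h(w)} .
\end{equation}

\begin{Definition} \label{def-H}
The \emph{boundary potential} is
$$
H_{\zeta,\Theta}(s) := \sum_{j=1}^n h(s_j) + \zeta(x) + \max_{\theta\in\Theta}\theta(y).
$$
We write $H_{\zeta,\theta}$ when $\Theta=\{\theta\}$.
\end{Definition}

This is the negative of the potential used in \cite{HR}. By (\ref{h}),
\begin{equation} \label{scale}
H_{\zeta,\Theta}(rs) = r H_{\zeta,\Theta}(s) + b(x)\, r\log r .
\end{equation}

\begin{Definition} \label{def-contour}
A \emph{contour} is a closed oriented $(k-1)$-manifold $M$ with a Lipschitz map $\gamma = x+\ii y: M\to\ft+\ii S$, such that $y:M\to S$ has degree one, and the \emph{wedge condition}
\begin{equation} \label{wedge}
x_j \geq -C|y_j|, \qquad 1\leq j\leq n,
\end{equation}
holds. For $k=1$, degree one means that $y_*[M]=[1]-[-1]$. We integrate over the cone $(r,m)\mapsto r\gamma(m)$, $r\geq 0$, which misses the poles by (\ref{wedge}). A contour is a \emph{graph} if $M=S$ and $y$ is the identity.

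The contour is \emph{admissible} for $(\zeta,\Theta)$ if there is $\epsilon>0$ such that
\begin{equation} \label{decay}
H_{\zeta,\Theta}(r\gamma) \leq -\epsilon r \qquad \text{on $M$, for all large $r$}.
\end{equation}
We call $(\zeta,\Theta)$ admissible if such a contour exists. A brane $\cB$ is admissible at $t$ if $(\zeta,\Theta(\cB,\theta))$ is.
\end{Definition}

Thus an admissible brane has one contour for all its charges. The case of a separate contour for each charge is covered by taking $\Theta$ to be a point. By (\ref{scale}), an admissible contour has $b(x)\leq 0$. If $b=0$, a contour is admissible if and only if $H_{\zeta,\Theta}(\gamma)<0$ on $M$.

\begin{Example} \label{zonotope}
The undeformed contour $x=0$ is admissible for $(\zeta,\theta)$ if and only if $\theta(y)<\frac{\pi}{2}\sum_j|y_j|$ on $S$. This is the open zonotope of \cite{Beu, NPT}, and it contains $\theta=0$. We denote the integral over this contour by $I_0$.
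\end{Example}

\begin{Remark} \label{merge}
Suppose that some of the weights are positive multiples $m_jQ'$ of one vector, and let $m=\sum m_j$. By (\ref{h}), we may replace them by the single weight $mQ'$ without changing $H$, if we add $Q'\sum m_j\log(m_j/m)$ to $\zeta$. So for the existence problem, weights on a common ray can be merged or split.
\end{Remark}

\subsection{Two approximation lemmas}

The first lemma repairs a small violation of the wedge condition.

\begin{Lemma} \label{repair}
Let $M$ be a closed manifold, $\delta>0$, and let $(x,y):M\to\ft\times S$ be continuous, with $x_j\geq-\delta$ wherever $y_j=0$. Then there are a smooth map $(x',y'):M\to\ft\times S$ and $\eta>0$, such that $|x'-x|\leq C\delta$, and $x'_j\geq 0$ wherever $|y'_j|\leq\eta$. The constant $C$ depends only on the weights. We can take $y'$ arbitrarily close to $y$, and $y'=y$ if $y$ is smooth.
\end{Lemma}

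\begin{proof}
For $m\in M$, let $J(m) := \{j \mid y_j(m)=0\}$. By Hoffman's error bound for linear inequalities \cite{Hof}, there is $x^m\in\ft$ within $C\delta$ of $x(m)$, with $x^m_j\geq 0$ for $j\in J(m)$. Choose a neighborhood of $m$ on which $|x-x(m)|<\delta$, and $y_j\neq 0$ for $j\notin J(m)$. Take a finite smooth partition of unity $\chi_m$ subordinate to these neighborhoods, and put $x' := \sum\chi_m x^m$. There is $\eta>0$ such that $|y_j|>2\eta$ on the support of $\chi_m$, for all $j\notin J(m)$. So $x'_j\geq 0$ wherever $|y_j|\leq 2\eta$. Finally, approximate $y$ by a smooth map.
\end{proof}

\begin{Remark} \label{nonconical}
Let $b=0$. Consider any proper continuous deformation of $\ii\ft$ during which $s_j\notin(-\infty,0)$ for all $j$, and suppose that $H_{\zeta,\Theta}<0$ outside a compact part of the resulting contour. This includes curved graphs. Along the deformation, $y=0$ forces $x_j\geq 0$ for all $j$, hence $s=0$. So the restriction to a large sphere, divided by $|y|$, has degree one and negative potential. Lemma \ref{repair} turns it into an admissible contour in our sense.
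\end{Remark}

The second lemma is a standard form of Brouwer degree with parameters.

\begin{Lemma} \label{degree}
Let $E$ and $B$ be oriented manifolds, and let $f:E\times B\to\bR^{\dim E}$ be continuous. Suppose that $f^{-1}(0)$ is proper over $B$, and that each $f(\cdot,\beta)$ has degree one at $0$. Then every neighborhood of $f^{-1}(0)$ contains an oriented submanifold of dimension $\dim B$, whose projection to $B$ is proper of degree one.
\end{Lemma}

\begin{proof}
Shrink the neighborhood so that its closure is proper over $B$. Choose a smooth map $g$ transverse to $0$, so close to $f$ that the segment from $f$ to $g$ has no zeros outside the neighborhood. Over a regular value $\beta$, the signed count of $g^{-1}(0)$ is the degree of $g(\cdot,\beta)$, which is one.
\end{proof}

\section{Uniqueness, and existence outside the amoeba} \label{sec-3}

In this section $b$ is arbitrary.

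\subsection{Independence of the contour}

\begin{Lemma} \label{dilation}
For $\mu\geq 1$, we have $H_{\zeta,\theta/\mu}(x+\ii\mu y)\leq H_{\zeta,\theta}(x+\ii y)$.
\end{Lemma}

\begin{proof}
The linear terms on the two sides agree. By (\ref{h}), $h(u+\ii v)$ is a decreasing function of $|v|$.
\end{proof}

\begin{Theorem} \label{unique}
Let $\gamma$ be admissible for $(\zeta,\theta)$. Then $I_0$ continues analytically along the segment from $\zeta$ to $\zeta-\ii\theta$, and its continuation agrees with $I_\gamma$ near the endpoint. In particular, $Z_\cB(t)$ does not depend on the admissible contour.
\end{Theorem}

\begin{proof}
By (\ref{Stirling}), the integral over an admissible contour converges and is holomorphic near the given parameter. It is unchanged under a Lipschitz homotopy along which (\ref{wedge}) and (\ref{decay}) hold uniformly. Indeed, the boundary term at radius $r$ in Stokes' formula is $O(r^Ce^{-\epsilon r})$.

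Put $\gamma^\mu := x+\ii\mu y$ and $t_\mu := \zeta-\ii\theta/\mu$, for $\mu\geq 1$. By Lemma \ref{dilation}, the cone over $\gamma^\mu$ is admissible at $t_\mu$. Since $|\partial_v h|\leq\pi$, a small change in $\mu$ or in $t$ changes the potential at $r\gamma^\mu$ by a small multiple of $r$. Hence $I_{\gamma^{\mu'}}=I_{\gamma^\mu}$ near $t_\mu$, for $\mu'$ near $\mu$. So the germs of $I_{\gamma^\mu}$ at $t_\mu$ form an analytic continuation along the segment.

It remains to compare $I_{\gamma^\mu}$ with $I_0$ for large $\mu$. Use the homotopy $\tau x+\ii\mu y$, $0\leq\tau\leq 1$. By (\ref{scale}) and $b(x)\leq 0$, for $r\geq 1$ we have
$$
H_{\zeta,\theta/\mu}\big(r(\tau x+\ii\mu y)\big) \leq r\mu\, H_{\zeta,\theta/\mu}(\tau x/\mu+\ii y).
$$
As $\mu\to\infty$, the last factor tends uniformly to $-\frac{\pi}{2}\sum_j|y_j|$, which is negative. So for large $\mu$ the homotopy is uniformly admissible near $t_\mu$. At $\tau=0$ the cone covers $\ii\ft$ with degree one, and its integral is $I_0$. Finally, the segment from $\zeta$ to $t_\mu$ lies in the domain of convergence of $I_0$, by Example \ref{zonotope}.
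\end{proof}

\subsection{The amoeba of the discriminant}

\begin{Definition} \label{def-amoeba}
The \emph{amoeba} $\cA$ consists of those $\zeta\in\ft^*$ for which there is a nonzero $s\in\ft_\bC$ such that, with $J := \{j\mid s_j=0\}$,
\begin{equation} \label{amoeba}
b\in\sum_{j\in J}\bR_{>0}\,Q_j, \qquad \zeta+\sum_{j\notin J}Q_j\log|s_j| \ \in\ \sum_{j\in J}\bR\, Q_j .
\end{equation}
An empty sum is $\{0\}$.
\end{Definition}

These are the real parts of the equations for Coulomb and mixed branches of the maximal torus theory; see \cite{MP} for $b=0$. If $b$ lies in no cone generated by fewer than $k$ weights, then $\cA$ is empty.

\begin{Theorem} \label{outside}
If $\zeta\notin\cA$, then for every $\Theta$ there is a graph which is admissible for $(\zeta,\Theta)$. If $\zeta$ is Weyl invariant, the graph can be chosen Weyl invariant.
\end{Theorem}

\begin{proof}
Let $s$ have no zero coordinate. By (\ref{h}), the derivative of $H_{\zeta,\Theta}$ at $rs$ in a real direction $v\in\ft$ is
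\begin{equation} \label{derivative}
b(v)\log r+\zeta(v)+\sum_j v_j\log|s_j| .
\end{equation}
Fix a unit vector $s^0\in\ft_\bC$, and let $J := \{j\mid s^0_j=0\}$. We claim that there is $v$ with $v_j\geq 0$ for $j\in J$, such that (\ref{derivative}) is at most $-1$ for all $s$ near $s^0$ and all large $r$.

Suppose that the first condition in (\ref{amoeba}) fails for $J$. By Stiemke's theorem of the alternative, there is $v$ with $v_j\geq 0$ for $j\in J$ and $b(v)\leq 0$, at least one inequality being strict. Then (\ref{derivative}) tends to $-\infty$ as $s\to s^0$ and $r\to\infty$. If the first condition holds, the second fails, since $\zeta\notin\cA$. Then there is $v$ with $v_j=0$ for $j\in J$, and $\zeta(v)+\sum_{j\notin J}v_j\log|s^0_j|=-2$. It satisfies $b(v)=0$. This proves the claim.

Shrink the neighborhood of $s^0$ so that $s_j\neq 0$ on it for $j\notin J$. Glue these vectors by a finite partition of unity on the unit sphere of $\ft_\bC$. We obtain a smooth map $v:\ft_\bC\setminus\{0\}\to\ft$, homogeneous of degree zero, and constants $R,\eta>0$, with two properties:
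\begin{itemize}
\item the derivative of $H_{\zeta,\Theta}$ along $v(s)$ is at most $-1$, if $|s|\geq R$ and all $s_j\neq 0$;
\item $v_j(s)\geq 0$, if $|s_j|\leq 2\eta|s|$.
\end{itemize}
If $\zeta$ is Weyl invariant, averaging makes $v$ equivariant and preserves both properties.

For $y\in S$, solve $\dot x=v(x+\ii y)$ with $x(0)=0$. The solution exists for all times, and is smooth in $y$. If $|y_j|\leq\eta$, then $\dot x_j\geq 0$ whenever $|x_j|\leq\eta$, so $x_j$ never becomes negative. Hence $\gamma_\tau(y) := x(\tau)+\ii y$ satisfies (\ref{wedge}) for each $\tau\geq 0$. For $r\geq R$, we have
$$
H_{\zeta,\Theta}(r\gamma_\tau(y)) \leq H_{\zeta,\Theta}(\ii ry)-r\tau \leq r\Big(\max_{\theta\in\Theta}|\theta|-\tau\Big).
$$
This holds first when all $y_j\neq 0$, and then for all $y$ by continuity. So $\gamma_\tau$ is admissible for large $\tau$.
\end{proof}

\section{Gale duality for contours} \label{sec-4}

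From now on we assume $b=0$. Let
$$
\Delta_\zeta := \Big\{p\in\bR_{>0}^n \ \Big|\ \sum_j p_j=1, \quad \zeta+Q\log p=0\Big\} .
$$
Since $(1,\cdots,1)\in\ker Q$, this manifold is diffeomorphic to $\bR^{n-k-1}$. Recall that $W(p,\phi)=\sum_j p_j\kappa(\phi_j)$, with $\kappa(u)=\cos\min(|u|,\pi)$.

\begin{Definition} \label{def-dual}
A \emph{dual contour} for $(\zeta,\Theta)$ consists of a bounded open convex set $O\supset\Theta$, an oriented $(n-1)$-manifold $Y$, and a continuous map $(p,\phi):Y\to\Delta_\zeta\times\bR^n$, such that
\begin{itemize}
\item $(p,Q\phi)$ maps $Y$ to $\Delta_\zeta\times O$, properly and with degree one;
\item $\phi$ is bounded, and $\inf_Y W(p,\phi)>0$.
\end{itemize}
\end{Definition}

The simplest dual contours are bounded continuous functions $\phi(p,\theta)$ on $\Delta_\zeta\times O$, with $Q\phi=\theta$ and $\inf W>0$. Our main theorem is the following.

\begin{Theorem} \label{main}
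Let $b=0$.
\begin{enumerate}[1)]
\item The pair $(\zeta,\Theta)$ is admissible if and only if it has a dual contour.
\item Let $\zeta\in\cA$, and let $(\zeta,\theta)$ be admissible. Then there is a nonzero $v\in\ft$, annihilated by $k-1$ linearly independent weights, such that
\begin{equation} \label{band}
|\theta(v)|\leq\pi\sum_{j=1}^n|v_j| .
\end{equation}
\end{enumerate}
\end{Theorem}

There are only finitely many bands (\ref{band}). Take a dominant weight lying on no hyperplane spanned by weights. A large multiple of it is the highest weight of a representation with a charge outside all the bands. So 2) and Theorem \ref{outside} give the last assertion of Theorem \ref{intro}.

Before the proof, we work out what the theorem says when the Gale dual space is a line.

\subsection{Special case: $n=k+1$}

By Remark \ref{merge}, this case includes all Calabi--Yau models whose weights lie on $k+1$ rays. Here $\Delta_\zeta$ is a single point $p$, and $\ker Q$ is spanned by $(1,\cdots,1)$. We need the inequalities
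\begin{equation} \label{trig}
\kappa(u+\delta)+\kappa(u-\delta)\leq
\begin{cases}
2\kappa(u)\cos\delta, & 0\leq\delta\leq\pi/2, \\
0, & \delta\geq\pi/2 .
\end{cases}
\end{equation}
For $|u|\leq\pi$ the first follows from $\kappa\leq\cos$, and for $|u|>\pi$ its left side is at most $-1-\cos\delta$. The second holds because $|u+\delta|+|u-\delta|\geq\pi$.

\begin{Corollary} \label{corank}
Let $n=k+1$. Then $(\zeta,\Theta)$ is admissible if and only if every $\theta\in\Theta$ can be written as $Q\phi$ with
$$
\sum_j p_j\cos\min(|\phi_j|,\pi)>0 .
$$
In that case the contour can be chosen to be a graph, which is Weyl invariant if $\zeta$ and $\Theta$ are.
\end{Corollary}

\begin{proof}
Necessity follows from Theorem \ref{main} 1), since a map of degree one is onto. For the converse, let $g(u) := W(p,\phi+u(1,\cdots,1))$. If $g(u\pm\delta)>0$ with $\delta\geq 0$, then (\ref{trig}) gives $\delta<\pi/2$ and $g(u)>0$. So the open set $\{W>0\}$ meets each fiber of $Q$ in a convex set. A partition of unity now gives a continuous section $\phi(\theta)$ of this set over a compact neighborhood of $\Theta$, and hence a dual contour. The last assertion is proved in Remark \ref{graph}.
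\end{proof}

Consider $G=U(2)$, with $N$ copies of $\bC^2$ and $N$ copies of $\det^{-1}$. For $N=7$ this is the R{\o}dland model \cite{Rod, HT}. Write the parameter as $(\zeta-\ii\theta)(e_1+e_2)$, with $\zeta,\theta\in\bR$. Fix $\theta$, and let $\zeta$ run from the Grassmannian phase $\zeta\gg 0$ to the Pfaffian phase $\zeta\ll 0$.

\begin{Corollary} \label{Rodland}
Let $\cB=\Sym^l\bC^2\otimes\det^m$, and put $\nu := \frac{\theta}{2\pi}+m+\frac{l}{2}$.
\begin{enumerate}[1)]
\item $\cB$ is admissible for all $\zeta\in\bR$ if and only if
$$
|\nu|<N/2, \qquad l+1\leq N/2+2|\nu| .
$$
\item There are contours $\gamma_\zeta$, $\zeta\in\bR$, on which the potential of $\cB$ is at most $-\epsilon|s|$ with $\epsilon>0$ independent of $\zeta$, if and only if
$$
|\nu|<N/2, \qquad l+1<N/2 .
$$
The same contours can be used for all representations satisfying these inequalities.
\end{enumerate}
\end{Corollary}

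\begin{proof}
Merge the weights into $Q_0=-N(e_1+e_2)$, $Q_1=Ne_1$, $Q_2=Ne_2$. The shifts of $\zeta$ in Remark \ref{merge} cancel, and $p$ is proportional to $(z,1,1)$, with $z := e^{\zeta/N}$. The set $\Theta(\cB,\theta)$ consists of the points $N(\psi+\delta,\psi-\delta)$, where
$$
\psi := 2\pi\nu/N, \qquad |\delta|\leq\delta_l := \pi(l+1)/N .
$$
By Corollary \ref{corank}, we have to decide whether
$$
g(u) := g_0(u)+z\kappa(u-\psi), \qquad g_0(u) := \kappa(u+\delta)+\kappa(u-\delta),
$$
takes a positive value. By symmetry, we may assume $\psi,\delta\geq 0$.

If $\psi\geq\pi$, take $\delta=0$ and $z=2$. Then $g\leq 0$ by (\ref{trig}). Now let $\psi<\pi$. If $\delta\leq\pi/2$, then $g(\pi/2)=z\sin\psi>0$ for $\psi>0$, and $g(0)>0$ for $\psi=0$. If $\delta>\pi/2$, then $g_0\leq 0$, with equality only at $u=\pm\delta$, where $g_0$ vanishes to second order. When $\delta\leq\psi+\pi/2$, we have $|\delta-\psi|\leq\pi/2$, so $g$ is positive at or near $u=\delta$, for every $z$. When $\delta>\psi+\pi/2$, the function $\kappa(u-\psi)$ is negative near $\pm\delta$, so $g<0$ for small $z$. Thus the condition in 1) is $\psi<\pi$ and $\delta_l\leq\psi+\pi/2$, as claimed.

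For 2), suppose that the rate of decay is uniform. By (\ref{margin}) below, $\max_u g(u)/(z+2)$ is bounded below by a positive constant, independent of $z$. At $\delta=\pi/2$ we have $g\leq z$. Hence $\delta_l<\pi/2$.

Conversely, let $\Theta$ be the convex hull of the charges of all representations listed in 2). It is a compact subset of the rectangle $|\psi|<\pi$, $|\delta|<\pi/2$. So it is admissible for every $\zeta$, with a uniform rate on compact intervals. For $\zeta\gg 0$, take the graph $x_1=-|y_1|$, $x_2=-|y_2|$, on which the term involving $\zeta$ is $-\zeta(|y_1|+|y_2|)/N$. For $\zeta\ll 0$, take $x_1=x_2=|y_0|/2$, on which this term is $\zeta|y_0|/N$. Where $y_0=0$, the potential on the second graph is $(2\max_\Theta|\delta|-\pi)|y_1|<0$. So each graph is admissible for large $|\zeta|$ of the appropriate sign, and its potential decreases as $|\zeta|$ grows.
\end{proof}

\begin{Remark}
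For $N=7$ and $\theta\notin\pi\bZ$, the list in 2) has $21$ members, seven for each of $l=0,1,2$. Windows of this shape, and contours for them, are due to \cite{EHKR1}; see also \cite{HR, GRS}, and \cite{ADS} for the categorical counterpart. What the corollary adds is the converse, and the longer list in 1). For example, at $\theta=\pi/2$ the representation $\Sym^3\bC^2$ has an admissible Weyl invariant graph for every $\zeta$. So the definition of grade restriction by the existence of contours alone, as in \cite[Section 2.4]{KRS}, does not single out the window in this model.
\end{Remark}

\subsection{Proof of the main theorem}

We first prove two inequalities in one variable. Summing them over the weights turns contours into dual contours, and conversely. For 2), we use the duality to produce more convergent hypergeometric series than can exist at a point of the discriminant.

For $w\in\bC$, $P>0$ and $\phi\in\bR$, put
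$$
L(w,P,\phi) := h(w)-\Re w\cdot\log P+\phi\Im w .
$$
It is homogeneous of degree one in $(w,P)$. If $P\in\bR^n_{>0}$ is a multiple of a point of $\Delta_\zeta$, then
\begin{equation} \label{sum}
H_{\zeta,Q\phi}(s)=\sum_{j=1}^n L(s_j,P_j,\phi_j), \qquad s\in\ft_\bC, \quad \phi\in\bR^n .
\end{equation}

\begin{Lemma} \label{lower}
There is a continuous function $\Psi:\bC\setminus(-\infty,0)\to\bR$ such that $\Psi(0)=0$, $\Psi(w)\Im w\geq 0$, $|\Psi(w)|\leq\pi/2$ for $\Re w\geq 0$, and
$$
L(w,1,\Psi(w))\geq-\kappa(\Psi(w)) .
$$
\end{Lemma}

\begin{proof}
Let $w=u+\ii v$ with $v>0$. Put $a := \arcsin\min(v,1)$ and $\ell := \cos a$. We need $f(\Psi)\geq g(u)$, where
$$
f(\psi) := \kappa(\psi)+v\psi, \qquad g(u) := -h(u+\ii v).
$$
The function $f$ strictly decreases on $[a,\pi-a]$, and strictly increases to $+\infty$ on $[\pi-a,\infty)$. By (\ref{h}), $g$ strictly increases on $[-\ell,\ell]$, and strictly decreases on each of the two remaining half-lines. Direct substitution gives $g(\ell)=f(a)$ and $g(-\ell)=f(\pi-a)$.

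For $u\leq 0$, let $\psi_0(w)$ be the solution of $f(\psi_0)=g(u)$ which lies in $[a,\pi-a]$ if $u\geq-\ell$, and in $[\pi-a,\infty)$ if $u\leq-\ell$. It is unique and locally bounded, and has a closed graph, so it is continuous. Define
$$
\Psi(w) :=
\begin{cases}
a, & u\geq 0, \\
a+\dfrac{|u|}{\ell}\,(\psi_0-a), & -\ell\leq u<0, \\
\psi_0, & u\leq-\ell .
\end{cases}
$$
In the first case $f(\Psi)=g(\ell)\geq g(u)$. In the other two, $f(\Psi)\geq f(\psi_0)=g(u)$. The formulas agree on the common boundaries, and all tend to $\pi/2$ at $w=\ii$. Also $\Psi\to 0$ as $w$ approaches a point of $[0,\infty)$. So we can extend $\Psi$ by $\Psi(\bar w)=-\Psi(w)$, and by zero on $[0,\infty)$.
\end{proof}

\begin{Lemma} \label{upper}
Let $0<\epsilon<1$ and $\Lambda>\pi$. There is a continuous function $X(v,P,\phi)$ of $v\in\bR$, $P>0$ and $|\phi|\leq\Lambda$, nondecreasing in $P$, such that
\begin{gather}
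(\kappa(\phi)-\epsilon)_+P-C|v| \ \leq\ X \ \leq\ P, \label{X-size} \\
L(X+\ii v,P,\phi) \ \leq\ (\epsilon-\kappa(\phi))P . \label{X-L}
\end{gather}
\end{Lemma}

\begin{proof}
Choose $0<\delta<\pi/2$ with $e^{\Lambda\tan\delta}\leq 1+\epsilon$. Let $\lambda(\phi)\in[0,1]$ be even and continuous, equal to $1$ for $|\phi|\leq\pi/2-\epsilon$, and to $0$ for $|\phi|\geq\pi/2$. Let $\alpha$ be the point of $[\pi/2,\pi-\delta]$ nearest to $|\phi|$. Put
$$
X := \lambda(\phi)\sqrt{(P^2-v^2)_+}+(v\sgn\phi)_+\cot\alpha .
$$
All assertions except (\ref{X-L}) are immediate. For (\ref{X-L}), we may assume $P=1$ and $\phi\geq 0$.

Let $\phi\leq\pi/2-\epsilon$. For $v=\sin\beta$ with $|\beta|\leq\pi/2$, the concavity of the cosine gives
$$
L=-\cos\beta+(\phi-\beta)\sin\beta\leq-\cos\phi .
$$
For $|v|\geq 1$, $L$ is $|v|$ times its value at $\sgn v$, so the same bound holds.

Let $\pi/2-\epsilon<\phi\leq\pi/2$. Since $\partial_u h\leq 0$ on the unit disk, $L\leq\phi v-\frac{\pi}{2}|v|\leq 0\leq\epsilon-\kappa(\phi)$.

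Let $\phi>\pi/2$. If $v\leq 0$, then $X=0$ and $L\leq 0\leq-\kappa(\phi)$. If $v>0$, then $X+\ii v=re^{\ii\alpha}$ for some $r>0$. Maximizing over $r$, we get
$$
L=(r\log r-r)\cos\alpha+r(\phi-\alpha)\sin\alpha \ \leq\ |\cos\alpha|\,e^{(\phi-\alpha)|\tan\alpha|} .
$$
The right side equals $-\kappa(\phi)$ if $\phi\leq\pi-\delta$. Otherwise it is at most $\epsilon+\cos\delta\leq\epsilon-\kappa(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} 1): from a contour to a dual contour]
Let $\gamma$ be a contour on whose cone $H_{\zeta,\Theta}(s)\leq-2\epsilon|s|$. By Lemma \ref{repair}, we may change it slightly so that $x_j\geq 0$ wherever $|y_j|\leq\eta$, and so that $H_{\zeta,\theta}(s)\leq-\epsilon|s|$ on the cone, for all $\theta$ in a bounded open convex set $O\supset\Theta$.

Fix $m_0\in M$. We parametrize the cone by the manifold $E := M\times\bR$, setting $s(m,r) := r\gamma(m)$ for $r\geq 0$, and $s(m,r) := |r|\gamma(m_0)$ for $r\leq 0$. Then $y=\Im s:E\to\ft$ is proper of degree one. On $E\times(\Delta_\zeta\times O)$, define
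$$
\phi_j := \Psi(s_j/p_j), \qquad f := Q\phi-\theta\in\ft^* .
$$
By (\ref{sum}) and Lemma \ref{lower}, we have $H_{\zeta,Q\phi}(s)\geq-W(p,\phi)$. Therefore
\begin{equation} \label{pairing}
f(y)=H_{\zeta,Q\phi}(s)-H_{\zeta,\theta}(s) \ \geq\ \epsilon|s|-W(p,\phi) \ \geq\ \epsilon|s|-1 .
\end{equation}
So the zeros of $f$ lie in $|s|\leq 1/\epsilon$. Identifying $\ft^*$ with $\ft$, the segment from $f$ to $y$ has no zeros outside this compact set. Hence $f$ has degree one for each $(p,\theta)$.

On $f^{-1}(0)$, (\ref{pairing}) gives $W\geq\epsilon|s|$. On the other hand, $p_j(1-\kappa(\Psi(s_j/p_j)))$ tends to $0$ as $s\to 0$, uniformly in $p_j\in(0,1]$. So there is $\epsilon_1>0$, depending only on the weights, such that $W\geq 1/2$ when $|s|\leq\epsilon_1$. Thus
\begin{equation} \label{margin}
W(p,\phi)\geq\min(\epsilon\epsilon_1,1/2) \qquad \text{on } f^{-1}(0).
\end{equation}
Moreover, $\phi$ is bounded on $f^{-1}(0)$. Indeed, if $x_j\geq 0$, then $|\phi_j|\leq\pi/2$. If $x_j<0$, then $|y_j|>\eta|y|$. Since the terms of $\sum_i\phi_iy_i=\theta(y)$ are nonnegative, we get $|\phi_j|\leq|\theta|/\eta$.

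Apply Lemma \ref{degree} to a neighborhood of $f^{-1}(0)$ on which $f$ is small, $\phi$ is bounded, and $W$ is at least half the bound (\ref{margin}). On the resulting manifold $Y$, replace $\phi$ by $\phi-e(f)$, where $e$ is a linear right inverse of $Q$. Now $Q\phi=\theta$. As $\kappa$ is Lipschitz, we still have $\inf W>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} 1): from a dual contour to a contour]
Let $(O,Y,p,\phi)$ be a dual contour, with $W\geq 2\epsilon$ and $|\phi_j|\leq\Lambda$. Let $X$ be as in Lemma \ref{upper}. Since $O$ is open and convex, a partition of unity gives a continuous map $\vartheta:S\to O$ and $\epsilon_0>0$ with
$$
\vartheta(y)(y)\geq\max_{\theta\in\Theta}\theta(y)+\epsilon_0 .
$$
Let $E := Y\times\bR_{>0}$, with coordinate $r$ on the second factor, and let $P := rp$. For $0<\eta<1$ and $0\leq\tau\leq 1$, define on $E\times S$
$$
\xi_j := \tau X(y_j,P_j,\phi_j)+\eta(P_j-1), \qquad
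f_\tau := \big(\xi\bmod\ft,\ Q\phi-\vartheta(y)\big)\in(\bR^n/\ft)\times\ft^* .
$$

We claim that the zeros of all the $f_\tau$ lie in one compact set. At a zero we have $\xi\in\ft$, so $\sum_j\xi_j=0$. By (\ref{X-size}), this bounds $r$ from above, and hence bounds $\xi$. So $\sum_j\xi_j\log P_j=-\zeta(\xi)$ is bounded. If $P_j\leq\eta/4$, then $\xi_j\leq-\eta/2$, and $\xi_j\log P_j\geq\frac{\eta}{2}|\log P_j|$. The other terms of the sum are bounded. Hence all $\log P_j$ are bounded. Also $Q\phi$ lies in the compact set $\vartheta(S)\subset O$. The claim follows from the properness of $(p,Q\phi)$.

On the affine space $\zeta+Q\log P=0$, the class of $P-1$ modulo $\ft$ is the differential of $\sum_j(P_j-\log P_j)$. This function is proper and strictly convex in $\log P$, so it has a single critical point, which is nondegenerate. Since $(P,Q\phi)$ is proper of degree one, $f_0(\cdot,y)$ has degree one, for a suitable orientation of the target. So does $f_1(\cdot,y)$.

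Now consider the zeros of $f_1$. By (\ref{X-size}),
$$
0=\sum_j\xi_j\geq r(W-\epsilon)-C\geq\epsilon r-C,
$$
with $C$ independent of $\eta$. So $r$ and $\xi$ are bounded independently of $\eta$. As $h$ is uniformly continuous on compact sets, and $(P_j-1)\log P_j\geq 0$, (\ref{X-L}) gives
$$
L(\xi_j+\ii y_j,P_j,\phi_j)\leq(\epsilon-\kappa(\phi_j))P_j+o(1),
$$
uniformly as $\eta\to 0$. Summing by (\ref{sum}), we obtain
$$
H_{\zeta,\Theta}(\xi+\ii y) \ \leq\ H_{\zeta,\vartheta(y)}(\xi+\ii y)-\epsilon_0 \ \leq\ r(\epsilon-W)-\epsilon_0+o(1) \ \leq\ -\epsilon_0+o(1).
$$
Everywhere on $E\times S$, (\ref{X-size}) shows that $\xi_j\geq-\eta$ when $y_j=0$.

Let $x$ be the orthogonal projection of $\xi$ to $\ft$. For small $\eta$, Lemma \ref{degree} gives a closed manifold $M$, of degree one over $S$, with the following properties: $x$ is bounded on $M$ independently of $\eta$, the potential $H_{\zeta,\Theta}(x+\ii y)$ is less than $-\epsilon_0/2$, and $x_j\geq-2\eta$ wherever $y_j=0$. Lemma \ref{repair} moves $x$ by at most $C\eta$, and produces a contour. For small $\eta$ its potential is still negative.
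\end{proof}

\begin{Remark} \label{graph}
Suppose that $n=k+1$ and $Y=O$, as in Corollary \ref{corank}. Then $f_1=0$ reads $\theta=\vartheta(y)$ and $\sum_j\xi_j=0$. The last sum is strictly increasing in $r$. So $f_1^{-1}(0)$ is already a continuous graph over $S$, and we apply Lemma \ref{repair} to it directly. If $\zeta$ and $\Theta$ are Weyl invariant, take $O$ invariant, and average $\phi(\theta)$, $\vartheta$ and the repaired map $x'$ over the Weyl group. In each case the required conditions are convex.
\end{Remark}

For 2), we recall some facts on $A$-hypergeometric systems. Let $A$ be a $d\times n$ integer matrix with distinct columns $a_j$, which generate $\bZ^d$ and lie on an affine hyperplane missing the origin. Let $M_A(\beta)$ be the quotient of the Weyl algebra in $z_1,\cdots,z_n$ by the left ideal generated by the entries of $\sum_j a_jz_j\partial_j-\beta$, and by $\partial^{l_+}-\partial^{l_-}$ for $l\in\bZ^n\cap\ker A$. For $\beta$ outside a countable union of hyperplanes, the following hold.
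\begin{enumerate}[(a)]
\item The rank of $M_A(\beta)$ is the normalized volume $\vol(A)$ of the convex hull of the $a_j$ \cite{GKZ, Ado}.
\item $M_A(\beta)$ is a simple module \cite{Sai}.
\item Its characteristic variety consists of all $(z,\xi)$ such that $\sum_j a_jz_j\xi_j=0$, and $\xi^{l_+}=\xi^{l_-}$ for all $l\in\bZ^n\cap\ker A$ \cite{GKZ, SW}.
\end{enumerate}
The link between amoebas and the convergence of hypergeometric series is familiar from \cite{PST, NPT}. Here we have to produce the series from a contour, without knowing that $\zeta$ belongs to any phase.

\begin{proof}[Proof of Theorem \ref{main} 2)]
Suppose that $\zeta\in\cA$, that $(\zeta,\theta)$ is admissible, and that $\theta$ lies outside all the bands (\ref{band}).

\emph{Step 1: every ball is admissible.} Take a dual contour for $(\zeta,\theta)$, and shrink $O$ so that it misses the bands. At each point of $Y$, the weights $Q_j$ with $|\phi_j|>\pi$ span $\ft^*$. Otherwise they would be annihilated by some $v$ as in the theorem, and $Q\phi$ would satisfy (\ref{band}). So the open sets $\{|\phi_j|>\pi \text{ for all } j\in\sigma\}$, indexed by bases $\sigma$, cover $Y$. Let $\chi_\sigma$ be a subordinate partition of unity, and let $e_\sigma$ be the right inverse of $Q$ with values in $\bR^\sigma$. For $\lambda>1$, put
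$$
\phi' := \phi+(\lambda-1)\sum_\sigma\chi_\sigma\, e_\sigma(Q\phi-\theta).
$$
We have changed only coordinates at which $\kappa$ takes its minimum, so $W(p,\phi')\geq W(p,\phi)$. Also $Q\phi'-\theta=\lambda(Q\phi-\theta)$. This is a dual contour over $\theta+\lambda(O-\theta)$, which contains any given ball when $\lambda$ is large.

By 1), there is an admissible contour for the ball $\Theta$ of radius $\pi\sum_j|Q_j|$ about the origin. Since $|\partial_vh|\leq\pi$, its real part satisfies
\begin{equation} \label{real}
H_{\zeta,0}(x)\leq H_{\zeta,\Theta}(x+\ii y)<0 \qquad \text{on } M .
\end{equation}
In particular, $x$ never vanishes.

Now split each weight into two equal halves. As $b=0$, this changes neither $H$ nor $\cA$. Let the rows of $A$ be a basis of $\bZ^n\cap\ker Q$. Then $\ker A=\ft$, and $A$ satisfies the assumptions above. Its columns are distinct because, after the splitting, a nonzero vector of $\ft$ has at least four nonzero entries.

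\emph{Step 2: convergent bases cover the polytope.} For a basis $\sigma$, let $C_\sigma := \{x\in\ft\mid x_j\leq 0 \text{ for } j\in\sigma\}$. Call $\sigma$ \emph{convergent} if $H_{\zeta,0}<0$ on $C_\sigma\setminus\{0\}$. For generic $c\in\bR^n_{>0}$, the set $\Pi := \{x\in\ft\mid x_j\geq-c_j \text{ for all } j\}$ is a simple polytope with $0$ in its interior. Each vertex is given by $x_j=-c_j$, $j\in\sigma$, for a basis $\sigma$. We claim that one of these bases is convergent.

Let $\bar x:M\to\partial\Pi$ be the radial projection of $x$. For small $\delta>0$, put
$$
\nu_j := (\delta-c_j-\bar x_j)_+, \qquad g_j := \sgn(y_j)\,\nu_j\Big/\sum_i\nu_i .
$$
Where $x_j<0$ we have $y_j\neq 0$, by (\ref{wedge}). So $g:M\to\bR^n$ is continuous. It takes values in the $(k-1)$-dimensional complex $K$ whose top simplices have vertices $\varepsilon_je_j$, $j\in\sigma$. Here $\sigma$ defines a vertex of $\Pi$, $\varepsilon_j=\pm 1$, and $e_j$ is the standard basis of $\bR^n$.

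The map $Q$ does not vanish on $K$, and $(Qg)(y)=\sum_j|g_jy_j|>0$. So $Qg$ is homotopic to $y$ in $\ft^*\setminus\{0\}$, and $g_*[M]\neq 0$ in $H_{k-1}(K)$. Hence $g$ has nonzero degree over the interior of some top simplex $(\sigma,\varepsilon)$. Over this open simplex, $g$ is $\bar x$ followed by a homeomorphism from a neighborhood of the vertex in $\partial\Pi$. Therefore the map $\bar x$, restricted to
$$
M_{\sigma,\varepsilon} := \{x_j<0,\ \varepsilon_jy_j>0 \text{ for } j\in\sigma\}\subset M,
$$
has nonzero degree at the vertex. By (\ref{wedge}), $M_{\sigma,\varepsilon}$ is open and closed in the preimage of the interior of $C_\sigma$. So it maps properly to the connected set $\partial\Pi\cap\operatorname{int}C_\sigma$, and the map is onto. By compactness, every ray of $C_\sigma$ meets $x(M)$. The claim follows from (\ref{real}).

If $x^\sigma$ is this vertex, then $Ac=A(x^\sigma+c)$ is a nonnegative combination of the $a_j$ with $j\notin\sigma$. The vectors $Ac$, for generic $c$, are dense in the cone generated by all $a_j$. So the simplices with vertices $\{a_j\}_{j\notin\sigma}$, for convergent $\sigma$, cover the convex hull of the $a_j$. Thus
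\begin{equation} \label{count}
\sum_{\sigma\ \mathrm{convergent}}\big|\det(a_j)_{j\notin\sigma}\big| \ \geq\ \vol(A).
\end{equation}

\emph{Step 3: holomorphic solutions.} Fix $c\in\bR^n_{>0}$ outside a suitable countable union of hyperplanes, and let $\beta := -Ac$. For a basis $\sigma$, the set $\{x\in\ft\mid x_j+c_j\in\bZ \text{ for } j\in\sigma\}$ is a union of $|\det(a_j)_{j\notin\sigma}|$ cosets of $\ft\cap\bZ^n$. Each coset $\Gamma_0$ gives a nonzero formal solution of $M_A(\beta)$, the $\Gamma$-series of \cite{GKZ}:
$$
\sum_{x\in\Gamma_0}\ \prod_{j=1}^n\frac{z_j^{-x_j-c_j}}{\Gamma(1-x_j-c_j)} .
$$
Only points of $C_\sigma$ contribute. By Stirling's formula and the reflection formula, the general term is at most $C(1+|x|)^Ce^{H_{\zeta',0}(x)}$, where $\zeta' := -Q\log|z|$. So if $\sigma$ is convergent, the series converges for all $z\in(\bC^*)^n$ with $\zeta'$ near $\zeta$.

By the choice of $c$, different pairs $(\sigma,\Gamma_0)$ have different exponents modulo $\bZ^n$. The series therefore have different monodromy characters around a torus $|z|=\mathrm{const}$, and are linearly independent. By (\ref{count}), $M_A(\beta)$ has at least $\vol(A)$ independent holomorphic solutions near every $z^0\in(\bC^*)^n$ with $\zeta+Q\log|z^0|=0$.

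\emph{Step 4: the contradiction.} Choose $\vol(A)$ of these solutions. They define a morphism of $D$-modules $M_A(\beta)^{\mathrm{an}}\to\mathcal{O}^{\vol(A)}$ near $z^0$. By (a), it is an isomorphism outside the zeros of some polynomial $F\neq 0$. So each local section of the kernel is killed by a power of $F$. By (b), $M_A(\beta)$ has no $F$-torsion, and by flatness neither has its analytification. Hence the morphism is injective, and the characteristic variety lies in the zero section near $z^0$.

Now let $s$ and $J$ satisfy (\ref{amoeba}). Put $z^0_j := s_j$ for $j\notin J$. By the second condition in (\ref{amoeba}), we can choose $z^0_j>0$ for $j\in J$, so that $\zeta+Q\log|z^0|=0$. Put $\xi_j := 1$ for $j\notin J$, and $\xi_j := 0$ for $j\in J$. Then $\xi\neq 0$, and $\sum_j a_jz^0_j\xi_j=As=0$. By the first condition in (\ref{amoeba}), there is $m\in\ker Q$ which is positive on $J$ and zero elsewhere. The points $(\tau^{m_j})_j$, $\tau>0$, satisfy the binomial equations in (c), and tend to $\xi$ as $\tau\to 0$. So $(z^0,\xi)$ lies in the characteristic variety, which is a contradiction.
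\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS}
N.~Addington, W.~Donovan, and E.~Segal.
The Pfaffian--Grassmannian equivalence revisited.
{\em Algebr. Geom.}, 2:332--364, 2015.

\bibitem{Ado}
A.~Adolphson.
Hypergeometric functions and rings generated by monomials.
{\em Duke Math. J.}, 73:269--290, 1994.

\bibitem{AL}
K.~Aleshkin and C.-C.~M. Liu.
Higgs--Coulomb correspondence and wall-crossing in abelian GLSMs.
arXiv:2301.01266.

\bibitem{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov.
Variation of geometric invariant theory quotients and derived categories.
{\em J. Reine Angew. Math.}, 746:235--303, 2019.

\bibitem{Beu}
F.~Beukers.
Monodromy of $A$-hypergeometric functions.
{\em J. Reine Angew. Math.}, 718:183--206, 2016.

\bibitem{CLR}
J.~Clingempeel, B.~Le~Floch, and M.~Romo.
Brane transport in anomalous $(2,2)$ models and localization.
arXiv:1811.12385.

\bibitem{EHKR1}
R.~Eager, K.~Hori, J.~Knapp, and M.~Romo.
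Beijing lectures on the grade restriction rule.
{\em Chin. Ann. Math. Ser. B}, 38:901--912, 2017.

\bibitem{EHKR2}
R.~Eager, K.~Hori, J.~Knapp, and M.~Romo.
Grade restriction rule for D-brane transport in non-abelian gauged linear sigma models.
arXiv:2611.24250.

\bibitem{GKZ}
I.~M. Gelfand, A.~V. Zelevinsky, and M.~M. Kapranov.
Hypergeometric functions and toral manifolds.
{\em Funct. Anal. Appl.}, 23:94--106, 1989.

\bibitem{GRS}
J.~Guo, M.~Romo, and L.~Smith.
B-brane transport in nonabelian GLSMs for $K_{Gr(2,N)}$.
arXiv:2503.06293.

\bibitem{HL}
D.~Halpern-Leistner.
The derived category of a GIT quotient.
{\em J. Amer. Math. Soc.}, 28:871--912, 2015.

\bibitem{HHP}
M.~Herbst, K.~Hori, and D.~Page.
Phases of $\mathcal{N}=2$ theories in $1+1$ dimensions with boundary.
arXiv:0803.2045.

\bibitem{Hof}
A.~J. Hoffman.
On approximate solutions of systems of linear inequalities.
{\em J. Research Nat. Bur. Standards}, 49:263--265, 1952.

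\bibitem{HO}
D.~Honda and T.~Okuda.
Exact results for boundaries and domain walls in 2d supersymmetric theories.
arXiv:1308.2217.

\bibitem{HR}
K.~Hori and M.~Romo.
Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary.
arXiv:1308.2438.

\bibitem{HT}
K.~Hori and D.~Tong.
Aspects of non-abelian gauge dynamics in two-dimensional $\mathcal{N}=(2,2)$ theories.
{\em J. High Energy Phys.}, (5):079, 2007.

\bibitem{HV}
K.~Hori and C.~Vafa.
Mirror symmetry.
arXiv:hep-th/0002222.

\bibitem{KRS}
J.~Knapp, M.~Romo, and E.~Scheidegger.
Hemisphere partition function and analytic continuation to the conifold point.
arXiv:1602.01382.

\bibitem{LR}
B.~Lin and M.~Romo.
B-brane transport and grade restriction rule for determinantal varieties.
arXiv:2402.07109.

\bibitem{MP}
D.~R. Morrison and M.~R. Plesser.
Summing the instantons: quantum cohomology and mirror symmetry in toric varieties.
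{\em Nuclear Phys. B}, 440:279--354, 1995.

\bibitem{NPT}
L.~Nilsson, M.~Passare, and A.~K. Tsikh.
Domains of convergence for $A$-hypergeometric series and integrals.
{\em J. Sib. Fed. Univ. Math. Phys.}, 12:509--529, 2019.

\bibitem{PST}
M.~Passare, T.~Sadykov, and A.~Tsikh.
Singularities of hypergeometric functions in several variables.
{\em Compos. Math.}, 141:787--810, 2005.

\bibitem{Rod}
E.~A. R{\o}dland.
The Pfaffian Calabi--Yau, its mirror, and their link to the Grassmannian $G(2,7)$.
{\em Compositio Math.}, 122:135--149, 2000.

\bibitem{Sai}
M.~Saito.
Irreducible quotients of $A$-hypergeometric systems.
{\em Compos. Math.}, 147:613--632, 2011.

\bibitem{SW}
M.~Schulze and U.~Walther.
Irregularity of hypergeometric systems via slopes along coordinate subspaces.
{\em Duke Math. J.}, 142:465--509, 2008.

\bibitem{Seg}
E.~Segal.
Equivalences between GIT quotients of Landau--Ginzburg B-models.
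{\em Comm. Math. Phys.}, 304:411--432, 2011.

\bibitem{ST}
S.~Sugishita and S.~Terashima.
Exact results in supersymmetric field theories on manifolds with boundaries.
{\em J. High Energy Phys.}, (11):021, 2013.

\bibitem{Wit}
E.~Witten.
Phases of $N=2$ theories in two dimensions.
{\em Nuclear Phys. B}, 403:159--222, 1993.

\end{thebibliography}

\end{document}
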